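# A Three-Term Strong Scott Expansion for Atomic and Molecular Cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the ground state density matrix of a neutral atom, at distances of order $1/Z$ from the nucleus, through relative order $1/Z$. The leading term is the hydrogenic one of the strong Scott conjecture. The second, of relative order $Z^{-2/3}$, is due to Thomas–Fermi screening. The third contains Scott's correction to the screening and the direct and exchange interaction of the core electrons. The expansion is locally uniform and includes the nucleus itself. It also holds for molecules with well separated nuclei.

## 1 Introduction

The ground state energy of a large neutral atom is known to three terms. Lieb and Simon [22] showed that the first, of order $Z^{7/3}$, is the Thomas–Fermi energy. The second is Scott's correction $qZ^2/8$, where $q$ is the number of spin states; it was established by Hughes [15] and by Siedentop and Weikard [28]. The third, of order $Z^{5/3}$, contains the exchange energy and was established by Fefferman and Seco [5].

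Less is known about the electrons responsible for Scott's correction. Lieb [20] conjectured that their rescaled density tends to the sum of the squares of all hydrogenic bound states, a function studied by Heilmann and Lieb [12]. Iantchenko, Lieb and Siedentop [16] proved this in each angular momentum channel and for weighted averages over spheres of radius $r/Z$, $r>0$. Iantchenko and Siedentop [17] treated the density matrix. Ivrii [19] obtained $L^p$ remainder estimates; on the scale $1/Z$ his relative $L^1$ error is slightly smaller than $Z^{-1/6}$. For relativistic versions see [8, 23], and for a review see [7]. At the nucleus there is an upper bound of the correct order [27], and Englert and Schwinger [4, 3] predicted a correction of relative order $Z^{-2/3}$ by a non-rigorous argument.

Here we prove a pointwise expansion with three terms, the counterpart for the core density of the three-term energy formula. The third term is the first in which exchange is visible.

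The proofs in [16, 19] differentiate the energy with respect to a test potential, which loses too much accuracy for our purpose. We use instead the one-particle Green function of many-body theory [6]. We insert an explicit outgoing wave into a stationary expression for it. The first order term is then the Hartree–Fock mean field, and the error is quadratic in the fluctuation of the electronic potential. That fluctuation is controlled by comparing Lieb's variational principle with Bach's correlation inequality.

Section 2 states the results. Section 3 estimates the electronic potential, and Section 4 constructs the outgoing wave. The expansion is proved in Section 5 and extended to molecules in Section 6. The Appendix lists the facts about ground states that we quote.

## 2 Definitions and Main Results

Let
$$H_{N,Z}=\sum_{j=1}^N\Big(-\Delta_j-\frac Z{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}$$
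act in $\bigwedge^N L^2(\mathbb R^3;\mathbb C^q)$, with $N=Z$. Let $\psi$ be a normalized ground state, with one-particle density matrix $\gamma_\psi$ and density $\rho_\psi$. The kernel of $\gamma_\psi$ is a $q\times q$ matrix, and it is continuous because $\psi\in H^2$. Put
$$\gamma_Z(x,x')=Z^{-3}\gamma_\psi(x/Z,x'/Z),\qquad \rho_Z(x)=Z^{-3}\rho_\psi(x/Z).$$

We write $D(\mu)=\frac12\iint|x-x'|^{-1}d\mu\,d\mu$. Let $\rho_Z^{TF}$ be the neutral Thomas–Fermi density, and set
$$\beta=\int|x|^{-1}\rho_1^{TF}(x)\,dx .$$

In $L^2(\mathbb R^3)$ let $h=-\Delta-1/|x|$, $G(z)=(h-z)^{-1}$ and $\gamma^H=1_{(-\infty,0)}(h)$. The hydrogenic density is $\rho^H(x)=q\gamma^H(x,x)$. By [12], $\rho^H(x)\le C\langle x\rangle^{-3/2}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$.

Let $J_0,J_1$ be the Bessel functions, $P_0(r)=\sqrt r\,J_1(2\sqrt r)$ and $r_\pm=\frac12(|x|+|x'|\pm|x-x'|)$. The density of states of $h$ at energy zero is
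$$n(x,x')=\frac{P_0(r_+)P_0'(r_-)-P_0'(r_+)P_0(r_-)}{4\pi(r_+-r_-)},\qquad n(x,x)=\frac{(J_0^2+J_1^2)(2\sqrt{|x|})}{4\pi}. \tag{1}$$

The direct potential of the filled hydrogenic shells, normalized to vanish at the origin, and their exchange operator are
$$V^H(y)=\int\rho^H(y')\Big(\frac1{|y-y'|}-\frac1{|y'|}\Big)dy',\qquad X^H(y,y')=\frac{\gamma^H(y,y')}{|y-y'|}.$$

Let $T$ be the large constant of Lemma 3 below. Let $\mathcal C$ be the path that runs from $0$ to $iT$ and then along a quarter circle to $-T$. Define
$$\Gamma(x,x')=\frac1\pi\operatorname{Im}\int_{\mathcal C}\big[G(z)(V^H-X^H)G(z)\big](x,x')\,dz. \tag{2}$$
We shall see that the integrand is $O(|z|^{-5/6})$, locally uniformly, so $\Gamma$ is continuous. It is the first order change of $\gamma^H$ under the perturbation $V^H-X^H$.

**Theorem 1 (Expansion of the density matrix).** *As $Z\to\infty$,*
$$\gamma_Z(x,x')=\Big[\gamma^H-\frac{\beta}{Z^{2/3}}\,n+\frac1Z\Big(\frac q4\,n+\Gamma\Big)\Big](x,x')\,1_{\mathbb C^q}+o(Z^{-1}), \tag{3}$$
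*uniformly for $x,x'$ in compact subsets of $\mathbb R^3$ and uniformly in the choice of the ground state.*

**Theorem 2 (Expansion of the density).** *We have $\rho_Z\to\rho^H$ uniformly on $\mathbb R^3$. Locally uniformly,*
$$\rho_Z(x)=\rho^H(x)-\frac{q\beta}{Z^{2/3}}\,n(x,x)+\frac qZ\Big(\frac q4n(x,x)+\Gamma(x,x)\Big)+o(Z^{-1}).$$
*In particular,*
$$\rho_\psi(0)=\frac q{8\pi}\Big[\zeta(3)Z^3-2\beta Z^{7/3}+\Big(\frac q2+8\pi\Gamma(0,0)\Big)Z^2\Big]+o(Z^2). \tag{4}$$

**Remarks.**

1. Mixed ground states are covered by linearity. Integrating (3) against spherical harmonics gives three-term expansions of the channel densities and the spherical averages of [16].
2. Anisotropy and spin polarization of the core are $o(1/Z)$ in every ground state. For example, the spin density at the nucleus is $o(Z^2)$.
3. The second term of (4) is the one predicted in [4]. Since $n(x,x)>0$, the rate of convergence in the strong Scott conjecture is exactly $Z^{-2/3}$ at every point.
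4. Unlike [16], we need neutrality and exact ground states. We have not evaluated $\Gamma(0,0)$ in closed form.

From now on lengths are measured in units of $1/Z$ and energies in units of $Z^2$. With $\alpha=1/Z$ the Hamiltonian becomes
$$H_N=\sum_j h_j+\alpha\sum_{i<j}|x_i-x_j|^{-1}.$$
Its lowest eigenvalue is $E$. We write $\gamma,\rho$ for $\gamma_Z,\rho_Z$, and $\langle\cdot\rangle_\psi$ for expectations. Set $\ell=Z^{2/3}$ and
$$\varrho(y)=Z^{-3}\rho_Z^{TF}(y/Z),\qquad W_0=\alpha\,\varrho*|\cdot|^{-1},\qquad W_\rho=\alpha\,\rho*|\cdot|^{-1}.$$
Then $W_0(0)=\beta/\ell$. The labels (A1)–(A6) refer to the Appendix.

## 3 The Electronic Potential on the Scale $1/Z$

For $s\ge1$ let $Y(x)=e^{-|x|/s}/|x|$ and $F_y=\sum_jY(x_j-y)$.

**Lemma 1.** *For all $y$ we have $\rho(y)\le C\langle y\rangle^{-3/2}$ and $\langle F_y^2\rangle_\psi\le CZ^{1/3}s^{1/2}$.*

*Proof.* Let $\Psi(y)=\sqrt N\,\psi(y,\cdot)$, so that $\rho=\|\Psi\|^2$. As in [13], take the scalar product of the Schrödinger equation with $\Psi(y)$ and drop the repulsion felt by the electron at $y$. In the sense of distributions,
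$$\tfrac12\Delta\rho+\frac\rho{|y|}\ge\|\nabla\Psi\|^2+\mathcal E,\qquad \mathcal E:=(\Psi,(H_{N-1}-E)\Psi)\ge0. \tag{5}$$

Fix $y$ and $r\ge r_y:=\langle y\rangle^{1/2}$, and put $M(r)=\int_{B(y,r)}\rho$. Let $\chi$ equal $1$ on $B(y,r)$ and vanish outside $B(y,2r)$, with $|\nabla\chi|\le C/r$. Testing (5) with $\chi^2$ gives
$$\operatorname{tr}(-\Delta)\chi\gamma\chi\le\int\big(\chi^2|x|^{-1}+|\nabla\chi|^2\big)\rho\,dx .$$
The Lieb–Thirring and Young inequalities then yield
$$\int(\chi^2\rho)^{5/3}\le Cr^3\langle y\rangle^{-5/2}+Cr^{-2}M(2r).$$
Put $b(r)=r^3\langle y\rangle^{-3/2}\ge1$. By Hölder's inequality,
$$M(r)^{5/3}\le C\big(b(r)^{5/3}+M(2r)\big).$$
The finite number $A=\sup_{r\ge r_y}M(r)/b(r)$ therefore satisfies $A^{5/3}\le C(1+A)$. Hence $M(r_y)\le C$.

By (5), $-\Delta\rho\le2\rho/|x|$. After $B(y,r_y)$ is scaled to the unit ball, the potential in this inequality is bounded in $L^2$, uniformly in $y$. The local bound for subsolutions [11, Theorem 4.1] gives $\rho(y)\le Cr_y^{-3}M(r_y)$, which is the first claim.

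Filling hydrogenic shells shows that $\sum_j(-\frac12\Delta_j-|x_j-x|^{-1})\ge-CN^{1/3}$ for every $x$. Using this with $x=y$ and $x=0$, and using $E<0$, we get
$$F_y\le H_{N-1}-E+CZ^{1/3}$$
on $N-1$ electrons. With $Y=Y(\cdot-y)$ it follows that
$$\langle F_y^2\rangle_\psi=\int Y^2\rho+\int Y\,(\Psi,F_y\Psi)\le C+\int Y\mathcal E+CZ^{1/3}\int Y\rho .$$
The first claim gives $\int Y\rho\le Cs^{1/2}$. Test (5) with mollifications of $Y$ and use $\Delta Y\le s^{-2}Y$. This gives
$$\int Y\mathcal E\le\int Y\rho\,\big(s^{-2}+|x|^{-1}\big)\le C. \qquad\square$$

Since $\int\rho=Z$, Lemma 1 implies $\|\rho\|_2^2\le C\log Z$. Define the fluctuation of the potential by
$$\Phi(y)=\alpha\sum_j|y-x_j|^{-1}-W_0(y),\qquad\sigma(y)=\|\Phi(y)\psi\|.$$
With $\delta$ as in the Appendix, we fix $\epsilon=\min\{\delta/4,1/48\}$ and $s=Z^{1/3+\epsilon}$.

**Lemma 2.** *For every function $m\ge0$,*
$$\sup\sigma^2\le CZ^{-3/2+\epsilon/2},\qquad\int m\sigma^2\le CZ^{-4/3-\epsilon}\big(\sup|y|^2m+s^2\sup m\big). \tag{6}$$
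*Moreover,*
$$W_\rho(0)=\frac\beta\ell-\frac q{4Z}+o(Z^{-1}). \tag{7}$$

*Proof.* Let $\tilde Y=|x|^{-1}-Y$. This kernel is positive and positive definite, and $\tilde Y(0)=1/s$. Let $\tilde D\le D$ be the quadratic form obtained from $D$ by replacing the Coulomb kernel with $\tilde Y$. Put $\mu=\sum_j\delta_{x_j}-\varrho$. We first show that
$$\langle\tilde D(\mu)\rangle_\psi\le CZ^{2/3-\epsilon}. \tag{8}$$

By the Fefferman–de la Llave formula, in the general form of [10],
$$Y(x-x')=\int_0^\infty dr\,\lambda(r)\int dy\,1_{B(y,r)}(x)1_{B(y,r)}(x').$$
Here $\lambda(r)$ is a positive multiple of $-(Y''(t)/t)'$ at $t=2r$, so $0\le\lambda(r)\le Cr^{-5}$. Apply (A4) to each ball:
$$\Big\langle\sum_{i<j}Y(x_i-x_j)\Big\rangle_\psi\ge\frac12\iint Y(x-x')\big(\rho(x)\rho(x')-|\gamma(x,x')|^2\big)-\mathcal R .$$

To bound $\mathcal R$, use the first entry of the minimum in (A4) for $r\ge r_0$. For $r\le r_0$ use the second entry and the Schwarz inequality in $y$. With $r_0=Z^{(1+\delta)/3}$ we obtain
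$$\mathcal R\le C\frac Z{r_0}+Cr_0^{1/2}\|\rho\|_2\big(\operatorname{tr}(\gamma-\gamma^2)\big)^{1/2}\le CZ^{2/3-\epsilon}.$$
Subtracting the lower bound from (A5) gives $\langle\sum_{i<j}\tilde Y(x_i-x_j)\rangle_\psi\le\tilde D(\rho)+\mathcal R$. Hence
$$\langle\tilde D(\mu)\rangle_\psi\le\mathcal R+\frac Z{2s}+\tilde D(\rho-\varrho).$$
In our units (A2) reads $D(\rho-\varrho)\le CZ^{2/3-\delta}$. This proves (8).

Now write $\Phi=\alpha(Y*\mu+\tilde Y*\mu)$. We have $|\tilde Y*\mu|^2\le2\tilde D(\mu)/s$ and $Y*\varrho\le Cs^{1/2}$. Together with (8) and Lemma 1 this gives the first bound in (6).

The Fourier multipliers of $Y$ and $\tilde Y$ are $4\pi s^2/(1+s^2p^2)$ and $4\pi/(p^2(1+s^2p^2))$. Therefore
$$\|\nabla\tilde Y*\mu\|_2^2\le8\pi\tilde D(\mu),\qquad\|Y*\mu\|_2^2\le8\pi s^2\tilde D(\mu).$$
Hardy's inequality and (8) give the second bound in (6).

For (7), let $\mathcal V=\langle\sum_{i<j}|x_i-x_j|^{-1}\rangle_\psi$. By (A5) and the positive definiteness of $\tilde Y$,
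$$D(\rho)\ge\mathcal V\ge\tilde D(\rho)-\frac Z{2s}\ge D(\rho)-Cs^2\|\rho\|_2^2-\frac Z{2s}.$$
Since $D(\varrho)=O(Z^{4/3})$, (A2) and the Schwarz inequality give $D(\rho)=D(\varrho)+O(Z^{1-\delta/2})$. Thus $\mathcal V=D(\varrho)+o(Z)$. The virial theorems of the two theories are
$$2E=-\int\frac\rho{|y|}+\alpha\mathcal V,\qquad 2E^{TF}=-\int\frac\varrho{|y|}+\alpha D(\varrho).$$
By (A1), $E-E^{TF}\to q/8$ in our units. Hence $\int(\rho-\varrho)/|y|\to-q/4$, which is (7). $\square$

## 4 Outgoing Waves in the Coulomb and Thomas–Fermi Fields

Fix $R\ge1$ and a sufficiently large $R_1$ depending on $R$. Let $\mathcal U$ be the set of $u\in C_c^\infty(B(0,R);\mathbb C^q)$ with $\|u\|_1\le1$. Constants may depend on $R$, but not on $u\in\mathcal U$. Write $y=r\omega$ with $|\omega|=1$. For $z=i\eta$ put
$$k=(i\eta+1/r)^{1/2},\qquad S=\int_1^rk,\qquad\Omega=k^{-1/2}e^{iS},\qquad\Lambda=\eta^{-2/3}.$$

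**Lemma 3.** *There is a constant $T\ge1$ with the following properties.*

*(a) If $\operatorname{Re}z\le0$ and $|z|\ge T$, then $|G(y,x;z)|\le Ce^{-c|z|^{1/2}|y-x|}/|y-x|$.*

*(b) Let $0<\eta\le T$ and $|x|\le R$. For $r\le3R_1$ we have $|G(y,x;i\eta)|\le C/|y-x|$. For $r\ge R_1$ we have $G(y,x;i\eta)=r^{-1}\Omega A$, where*
$$|A|\le C,\qquad|\partial_r^jA|\le C_jr^{-1/2-j}\quad(j\ge1),\qquad|e^{iS}|\le Ce^{-cr/\Lambda}. \tag{9}$$

*(c) As $\eta\searrow0$, $\operatorname{Im}(u,G(i\eta)u)\to\pi(u,nu)$ for each $u\in\mathcal U$.*

*Proof.* (a) Let $\lambda=\operatorname{Re}\sqrt{-z}\ge(|z|/2)^{1/2}$ and $K(y)=e^{-\lambda|y|/2}/|y|$. The triangle inequality gives
$$\int\frac{e^{-\lambda|y-y'|}}{|y-y'|\,|y'|}K(y'-x)\,dy'\le\frac C\lambda K(y-x).$$
So the Born series converges for large $T$, and its sum is bounded by $CK(y-x)$.

(b) Consider the equation $U''+k^2U=0$ in the sector $|r|\ge1$, $|\arg r|\le\pi/4$, for $0\le\eta\le T$. There $|k|^2\ge c(\eta+1/|r|)$, and $Q(k):=k^{1/2}(k^{-1/2})''$ is $O(|r|^{-2})$.

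Join $r$ to infinity by going counterclockwise along a circle to $\arg r=\pi/4$ and then along that ray. Since $-\pi/8\le\arg k\le\pi/4$, the function $\operatorname{Im}S$ does not decrease on this path. As in Liouville–Green theory [24, Chapter 6], $U=\Omega a$ is a solution if
$$a(r)=1+\int_r^\infty\frac{Q(k)}{2ik}(r')\,\big(1-e^{2i(S(r')-S(r))}\big)\,a(r')\,dr'.$$
The kernel is $O(|r'|^{-3/2})$. Iteration gives a holomorphic solution $a=1+O(|r|^{-1/2})$ that is continuous in $\eta\in[0,T]$.

Let $P$ be the entire solution with $P(0)=0$ and $P'(0)=1$. The value $U(0)$ is the Wronskian of $U$ and $P$, so it is continuous in $\eta$. For $\eta>0$ it is nonzero, since $i\eta$ is not an eigenvalue of $h$. For $\eta=0$, $U$ is a multiple of $\sqrt r\,H_1^{(1)}(2\sqrt r)$, which equals $-i/\pi$ at the origin. Thus $|U(0)|\ge c$.

The formula of Hostler and Pratt [14] reads
$$G(y,x;z)=\frac{U(r_+)P'(r_-)-U'(r_+)P(r_-)}{4\pi U(0)\,|y-x|},\qquad r_\pm=\tfrac12(|y|+|x|\pm|y-x|). \tag{10}$$
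It gives the local bound, because the logarithmic singularity of $U'$ at $0$ is compensated by $|P(r_-)|\le Cr_+$.

For fixed $\omega$, (10) extends holomorphically to $|r|\ge R_1/2$, $|\arg r|\le\pi/8$. In that region
$$r_+-r=\tfrac12(|x|-x\cdot\omega)+O(|r|^{-1}),\qquad r_-=\tfrac12(|x|+x\cdot\omega)+O(|r|^{-1}),$$
and $k=\sqrt{i\eta}+O(|r|^{-1/2})$. Hence $A=A_\infty(\omega)+O(|r|^{-1/2})$ with $A_\infty$ bounded. Cauchy's estimates give the bounds on $A$.

For real $r$ we have $\operatorname{Im}k\ge\eta/(2|k|)>0$, and this is at least $c/\Lambda$ when $r\ge\Lambda$. This proves the last bound in (9).

(c) At $\eta=0$ we have $P=P_0$ and $\operatorname{Im}(U/U(0))=\pi P_0$. Insert this in (10) and use dominated convergence. $\square$

We now adapt the phase of $G(z)u$ to the Thomas–Fermi field. Fix $\kappa\in(0,1]$, put $\eta_0=\kappa/Z$, and let $\eta_0\le\eta\le T$. Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define
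$$\tilde k=(k^2-W_0)^{1/2},\qquad t=\frac{\tilde k^2}{k^2},\qquad\theta(r)=\chi(r/R_1)\Big(i\int_{R_1}^r(\tilde k-k)-\frac14\log t\Big),$$
$$f=G(z)u,\qquad f_*=G(z)\bar u,\qquad g=e^\theta f,\qquad g_*=\overline{e^\theta f_*},$$
$$v=(h+W_0-z)g-u,\qquad\Pi_0=f_*\cdot f,\qquad\Pi=e^{2\theta}\Pi_0 .$$
The dot is the bilinear product on $\mathbb C^q$. Note that $\int\Pi_0=\frac d{dz}(u,G(z)u)$. In the next lemma the constants may depend on $\kappa$.

**Lemma 4.** *(a) For $r\ge R_1$ we have $|g|\le Cr^{-3/4}e^{-cr/\Lambda}$. Furthermore, $\|v\|\le C/\ell$ and*
$$(g_*,v)=\int\Pi\,(W_0+\theta'^2).$$

*(b) We have*
$$\Big|\int\Pi_0\Big|\le C,\qquad\Big|\int(\Pi-\Pi_0)\Big|\le CZ^{-5/12},\qquad\Big|\int\Pi\,\theta'^2\Big|\le CZ^{-9/8}.$$

*(c) Suppose that*
$$V(0)=0,\qquad|\nabla V|\le C\langle y\rangle^{-1/2},\qquad\int_{r\le|y|\le2r}|\nabla^2V|\le Cr^{3/2}\quad(r\ge1). \tag{11}$$
*Then $|\int\Pi V|\le C\Lambda$ and $|\int\Pi_0V|\le C\Lambda$.*

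*The bounds on $\int\Pi_0$ and $\int\Pi_0V$ hold for all $0<\eta\le T$, with constants independent of $\kappa$.*

*Proof.* Say that a function on $r\ge R_1$ has *order* $p$ if, for every $j\ge0$, its $j$-th radial derivative is bounded by $C_jr^{p-j}(1+r/\ell)^{C_j}$, uniformly in all parameters. Orders add under multiplication.

By (A6), $\ell W_0$ has order $0$, and $k^{-1}$ has order $1/2$. Also $t=1-W_0k^{-2}$ satisfies
$$c(1+r/\ell)^{-3}\le|t|\le1,\qquad0\le\arg t\le\pi/2 .$$
So every real power $t^a$ has order $0$, while $\ell(t^a-1)$ and $\ell\log t$ have order $1$. Since $\tilde k-k=-W_0/(k+\tilde k)$, we obtain the following orders:
$$\tilde k^{-1}:\ \tfrac12,\qquad\ell\theta:\ \tfrac32,\qquad\ell\theta':\ \tfrac12,\qquad\ell\big(Q(\tilde k)-Q(k)\big):\ -1 .$$
The last entry follows from $Q(\tilde k)-Q(k)=t^{1/4}\big[(t^{-1/4})''-(k'/k)(t^{-1/4})'\big]$.

For $r\ge2R_1$ we have
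$$e^\theta\Omega=\tilde\Omega:=\tilde k^{-1/2}e^{i\tilde S},\qquad\tilde S=S+\int_{R_1}^r(\tilde k-k).$$
Because $W_0\ge0$, we have $\operatorname{Im}\tilde k\ge\operatorname{Im}k$, and so $|e^{i\tilde S}|\le Ce^{-cr/\Lambda}$. Because $\Lambda\le\kappa^{-2/3}\ell$, this exponential absorbs all powers of $1+r/\ell$.

(a) The bound on $g$ follows from these remarks. Write $f=r^{-1}\Omega A$, where $A$ satisfies (9). For $r\ge2R_1$ the equation $(h-z)f=0$ says
$$Q(k)A+2\frac{\Omega'}{\Omega}\partial_rA+\partial_r^2A+r^{-2}\Delta_\omega A=0 .$$
Subtracting this from the corresponding expression for $g=r^{-1}\tilde\Omega A$ gives
$$v=-r^{-1}\tilde\Omega\,\big[(Q(\tilde k)-Q(k))A+2\theta'\partial_rA\big]=O(\ell^{-1}r^{-7/4}).$$
On $r\le2R_1$, both $W_0$ and $\theta$, with the derivatives of $\theta$, are $O(1/\ell)$. Thus $\|v\|\le C/\ell$.

Everywhere we have
$$v=e^\theta\big(W_0f-2\nabla\theta\cdot\nabla f-(\Delta\theta+\theta'^2)f\big).$$
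The field $f_*\cdot\nabla f-f\cdot\nabla f_*$ is divergence free on the support of $\theta$. Hence
$$-2\int e^{2\theta}\,\nabla\theta\cdot(f_*\cdot\nabla f)=\frac12\int\Pi_0\,\Delta e^{2\theta}=\int\Pi\,(\Delta\theta+2\theta'^2).$$
This gives the formula for $(g_*,v)$.

(b) For $r\ge2R_1$, $r^2\Pi$ is $e^{2i\tilde S}$ times an amplitude of order $1/2$. Integrate by parts in $r$, using $e^{2i\tilde S}=(2i\tilde k)^{-1}\partial_re^{2i\tilde S}$. Each step lowers the order by $1/2$. So, if $F$ has some finite order and $M\ge2R_1$,
$$\Big|\int\chi(r/M)\,F\,\Pi\Big|\le C_jM^{-j}\qquad\text{for every }j .$$
For $F=1$ the same holds for $\Pi_0$, where no powers of $1+r/\ell$ occur. Taking $M=2R_1$ gives the first bound.

For the other two take $M=Z^{1/12}$. On $r\le2M$ we have
$$\int|\Pi_0|\le CM^{3/2},\qquad|e^{2\theta}-1|\le CM^{3/2}/\ell,\qquad|\theta'|^2\le CM/\ell^2 .$$
These give the stated powers of $Z$.

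(c) The part near the origin is bounded. In $\int\chi(r/2R_1)\,\Pi V$ integrate by parts twice. The result is at most
$$C\int_{2R_1}^\infty dr\int d\omega\;e^{-cr/\Lambda}\big(r^{-1/2}|V|+r^{1/2}|\nabla V|+r^{3/2}|\nabla^2V|\big).$$
By (11), the bracket contributes $O(r)$ on each dyadic shell of radius $r$. The sum is $O(\Lambda)$. The argument for $\Pi_0$ is the same. $\square$

## 5 Proof of the Expansion

*Proof of Theorem 1.* The kernels in (3) are continuous and Hermitian. By polarization it suffices to prove (3) for the quadratic forms, uniformly in $u\in\mathcal U$. Constants may depend on $\kappa$, except for $C_0$.

**1. The many-body Green function.** Let $a^*$ and $a$ be the creation and annihilation operators. Define
$$Jg=a^*(g)\psi\oplus\overline{a(g)\psi},\qquad L=(H_{N+1}-E)\oplus(E-H_{N-1}).$$
By the anticommutation relations, $J$ is a linear isometry. Put $\mathcal G(z)=(Ju,(L-z)^{-1}Ju)$.

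The spectral measure of $L$ in the vector $Ju$ is a sum $\mu_++\mu_-$, with one term for each component. The measure $\mu_-$ has mass $(u,\gamma u)$ and is supported in $(-\infty,0]$. By (A3), $\mu_+$ is supported in $[-CZ^{-22/21},\infty)$, which lies in $[-\eta_0,\infty)$ for large $Z$.

We use a device of Pleijel [25]. The function
$$\Theta(\tau)=\frac12-\frac1\pi\arctan\tau-\frac1\pi\,\frac\tau{1+\tau^2}$$
satisfies $|\Theta|\le C_0/(1+\tau^2)$ for $\tau\ge-1$, and $|\Theta-1|\le C_0/(1+\tau^2)$ for $\tau\le0$. Integrating $\Theta(\lambda/\eta_0)$ against $d(\mu_++\mu_-)(\lambda)$ gives
$$\Big|(u,\gamma u)-\frac{\|u\|^2}2+\frac1\pi\operatorname{Re}\int_{\eta_0}^\infty\mathcal G(i\eta)\,d\eta+\frac{\eta_0}\pi\operatorname{Re}\mathcal G(i\eta_0)\Big|\le C_0\,\eta_0\operatorname{Im}\mathcal G(i\eta_0).$$

The same inequality holds for $\gamma^H$ and $(u,G(z)u)$. By Lemma 3(b),
$$\operatorname{Im}(u,G(i\eta_0)u)=\eta_0\|f\|^2\le C_0 .$$
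With $\mathcal D(z)=\mathcal G(z)-(u,G(z)u)$ we conclude that
$$\Big|(u,(\gamma-\gamma^H)u)+\frac1\pi\operatorname{Re}\int_{\eta_0}^\infty\mathcal D(i\eta)\,d\eta\Big|\le C_0\,\eta_0\big(1+|\mathcal D(i\eta_0)|\big). \tag{12}$$

**2. A stationary expression.** In the formulas with $a_y$, the variable $y$ includes the spin. Put
$$b^*(g)=\int g(y)\,a_y^*\,\Phi(y)\,dy,\qquad Bg=b^*(g)\psi\oplus\overline{b(g)\psi}.$$
For $g\in H^2$ we have $[H,a^*(g)]=a^*((h+W_0)g)+b^*(g)$. Since $H$ is real, this and its adjoint give
$$LJg=J(h+W_0)g+Bg .$$
Let $X_\gamma$ be the operator with kernel $\gamma(y,y')/|y-y'|$. The anticommutation relations give
$$(Jg_*,Bg)=\langle\{a(g_*),b^*(g)\}\rangle_\psi=\big(g_*,(W_\rho-W_0-\alpha X_\gamma)g\big). \tag{13}$$

For $\eta_0\le\eta\le T$ take $g$ and $g_*$ from Section 4. For $\eta>T$, and on the arc of $\mathcal C$, use the same definitions with $\theta=0$. Define the residuals
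$$\xi=(L-z)Jg-Ju=Jv+Bg,\qquad\xi_*=(L-\bar z)Jg_*-Ju .$$
Using $(L-z)^{-1}Ju=Jg-(L-z)^{-1}\xi$ and the analogous identity for $g_*$, we find
$$\mathcal G(z)=(u,g)-(Jg_*,\xi)+(\xi_*,(L-z)^{-1}\xi).$$
Here $(u,g)=(u,G(z)u)$, because $\theta=0$ on the support of $u$. Lemma 4(a) and (13) now yield
$$|\mathcal D(i\eta)+I(i\eta)|\le\frac{\|\xi\|\,\|\xi_*\|}\eta,\qquad I(z):=\int\Pi\,(W_\rho+\theta'^2)-\alpha\,(g_*,X_\gamma g). \tag{14}$$

**3. The residuals.** Let $w_y(y')=\alpha/|y-y'|$. Then $\Phi(y)a_{y'}^*=a_{y'}^*(\Phi(y)+w_y(y'))$. In the anticommutator $\{b(g),b^*(g)\}$ the terms containing $a^*\Phi\Phi a$ cancel, and we are left with
$$\begin{aligned}\|Bg\|^2={}&\int|g|^2\sigma^2-2\operatorname{Re}\int\overline{g(y)}\,\big(\Phi(y)\psi,\,a^*(w_yg)\,a_y\psi\big)\,dy\\&+\iint\overline{g(y)}\,g(y')\,w_y(y')^2\,(a_{y'}\psi,a_y\psi)\,dy\,dy'.\end{aligned}$$

We have $\|a^*(w_yg)\|=\|w_yg\|_2$ and $\|a_y\psi\|^2\le\rho(y)$. Lemma 1 gives
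$$\int\rho(y)\,|y-y'|^{-2}\,dy\le C\langle y'\rangle^{-1/2}. \tag{15}$$
By the Schwarz inequality,
$$\|Bg\|^2\le2\int|g|^2\sigma^2+C\int\rho(y)\|w_yg\|_2^2\,dy\le\int|g|^2\big(2\sigma^2+C\alpha^2\langle y\rangle^{-1/2}\big). \tag{16}$$

Let $\eta_0\le\eta\le T$, so that $\Lambda\le C\ell$. The last term of (16) is at most $C\alpha^2\Lambda\le CZ^{-4/3}$. Split $\int|g|^2\sigma^2$ at $|y|=Z^{1/4}$.

On the inner region $\int|g|^2\le CZ^{3/8}$. By the first bound in (6), this region contributes at most $CZ^{-9/8+\epsilon/2}$.

On the outer region use the second bound in (6), with $m=|y|^{-3/2}e^{-c|y|/\Lambda}\,1_{|y|\ge Z^{1/4}}$. Here $\sup|y|^2m\le CZ^{1/3}$ and $s^2\sup m\le Z^{7/24+2\epsilon}\le Z^{1/3}$. So this region contributes at most $CZ^{-1-\epsilon}$.

Together with $\|v\|^2\le CZ^{-4/3}$ we obtain
$$\|\xi\|^2\le CZ^{-1-\epsilon}\qquad(\eta_0\le\eta\le T). \tag{17}$$

For $\eta>T$ we have $v=W_0f$, and Lemma 3(a) gives $\|f\|^2\le C\eta^{-1/2}$. Then (6) and (16) yield $\|\xi\|^2\le CZ^{-4/3}\eta^{-1/2}$. The same estimates hold for $\xi_*$. Consequently
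$$\int_{\eta_0}^\infty|\mathcal D(i\eta)+I(i\eta)|\,d\eta\le CZ^{-1-\epsilon}\log Z. \tag{18}$$

**4. The first order term.** In the quadrant $\operatorname{Re}z\le0\le\operatorname{Im}z$, for $|z|\ge T$, the choice $\theta=0$ gives
$$I(z)=\big(u,G(z)(W_\rho-\alpha X_\gamma)G(z)u\big).$$
This function is holomorphic, is $O(|z|^{-2})$ for fixed $u$ and $Z$, and is real on the negative axis. Let $\mathcal C_Z$ be the part of $\mathcal C$ on which $|z|\ge\eta_0$. By Cauchy's theorem,
$$\operatorname{Re}\int_{\eta_0}^\infty I(i\eta)\,d\eta=\operatorname{Im}\int_{\mathcal C_Z}I(z)\,dz .$$

Write $W_\rho=W_\rho(0)+\alpha V_\rho$. The function $V_\rho$ satisfies (11). Indeed, the gradient bound is (15), and the bound on $\nabla^2V_\rho$ follows from $\Delta V_\rho=-4\pi\rho$ and the interior $H^2$ estimate on annuli. By (7) and Lemma 4(b), we have on $\mathcal C_Z$
$$I(z)=W_\rho(0)\,\frac d{dz}(u,G(z)u)+\alpha I_1(z)+O(Z^{-13/12}), \tag{19}$$
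$$I_1:=\int\Pi V_\rho-(g_*,X_\gamma g).$$

Since $\gamma^2\le\gamma$, the Schwarz inequality and (15) give $\|X_\gamma g\|^2\le C\int|g|^2\langle y\rangle^{-1/2}$. On the vertical part of the path this is at most $C\Lambda$, while $\|g_*\|^2\le C\Lambda^{3/2}$. With Lemma 4(c), and with Lemma 3(a) on the arc, we get
$$|I_1(z)|\le C|z|^{-5/6}. \tag{20}$$
The same argument with $\Pi_0$, $V^H$ and $X^H$ proves the bound on the integrand of (2) announced in Section 2.

By (14), (17), (19) and (20), $\mathcal D(i\eta_0)\to0$ as $Z\to\infty$. By Lemmata 3(c) and 4(b),
$$\frac1\pi\operatorname{Im}\int_{\mathcal C_Z}\frac d{dz}(u,G(z)u)\,dz=-\frac1\pi\operatorname{Im}(u,G(i\eta_0)u)=-(u,nu)+O(\eta_0).$$
Inserting these results and (18) into (12) gives
$$\Big|(u,(\gamma-\gamma^H)u)+W_\rho(0)(u,nu)-\frac\alpha\pi\operatorname{Im}\int_{\mathcal C_Z}I_1\,dz\Big|\le\frac{C_0\kappa+o(1)}Z. \tag{21}$$

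**5. Conclusion.** By (7), (20) and (21), $\gamma-\gamma^H=O(Z^{-2/3})$ locally uniformly, since $R$ was arbitrary. Lemma 1 and dominated convergence then show that $V_\rho\to V^H$ locally uniformly.

Fix $z\in\mathcal C\setminus\{0\}$. The functions $f,f_*,g,g_*$ decay exponentially, uniformly in $Z$ and $u$, and $\theta\to0$ locally uniformly. Also $|V_\rho|\le C\langle y\rangle^{1/2}$ and $|\gamma(y,y')|\le C$. Hence
$$I_1(z)\to\big(u,G(z)(V^H-X^H)G(z)u\big),$$
uniformly in $u\in\mathcal U$. By (20) and dominated convergence,
$$\frac1\pi\operatorname{Im}\int_{\mathcal C_Z}I_1\,dz\to(u,\Gamma u).$$

Insert this and (7) into (21). Let first $Z\to\infty$ and then $\kappa\to0$. This proves (3). The argument applies to any sequence of ground states, so the result is uniform in $\psi$. $\square$

*Proof of Theorem 2.* Take the trace over spin on the diagonal of (3). For (4), use $n(0,0)=1/(4\pi)$ and $\gamma^H(0,0)=\sum_{j\ge1}(8\pi j^3)^{-1}$. Uniform convergence on all of $\mathbb R^3$ follows because $\rho_Z$ and $\rho^H$ are both bounded by $C\langle x\rangle^{-3/2}$. $\square$

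## 6 Extensions to Molecules

Consider $K$ nuclei with charges $Z_j=\lambda z_j$, where $K$ and the $z_j>0$ are fixed, and $N=\sum_jZ_j$ electrons. As in [16], we assume that the distances between nuclei are at least $\lambda^{-1/4+\varepsilon_0}$ in the original units, for some $\varepsilon_0>0$.

**Theorem 3.** *Place any one of the nuclei at the origin, call its charge $Z$, and define $\gamma_Z$ as before from a ground state of the molecule. Then (3) holds as $\lambda\to\infty$, with the same coefficients.*

*Proof.* In rescaled units let $V_{\rm ex}$ be the potential of the other nuclei. They are at distance at least $cZ^{3/4+\varepsilon_0}$ from the origin. Keep the atomic $W_0$, and replace $\Phi$ and $W_\rho$ by $\Phi-V_{\rm ex}$ and $W_\rho-V_{\rm ex}$.

Lemma 1 and (15) hold with $|y|$ replaced by the distance to the nearest nucleus; the proofs are unchanged. By Lemmata 3(a) and 4(a), the region $|y|\ge Z^{7/10}$ contributes less than any power of $1/Z$ in Section 5.

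On $|y|\le4Z^{7/10}$ the function $Z(V_{\rm ex}-V_{\rm ex}(0))$ has gradient $O(Z^{-1/2})$ and second derivatives $O(Z^{-5/4})$. After a smooth cutoff it therefore satisfies (11), and it tends to zero locally uniformly. By (15), the electrons near the other nuclei do not affect the limit of $V_\rho$.

The proof of (6) applies to the fluctuation about the molecular Thomas–Fermi potential. By (A6), that potential differs from the atomic one by $O(Z^{-1-4\varepsilon_0})$ on $|y|\le4Z^{7/10}$. This adds at most $C\Lambda^{3/2}Z^{-2-8\varepsilon_0}\le CZ^{-1-8\varepsilon_0}$ to (17), and $o(1/Z)$ to (7).

It remains to replace the virial argument. In the original units we must show that
$$\int\frac{\rho_\psi-\rho_0}{|x|}=-\frac q4Z+o(Z), \tag{22}$$
where $\rho_0$ is the molecular Thomas–Fermi density.

Change the charge at the origin to $Z+t$, with $|t|\le Z^{2/3}$, and keep $N$ fixed. Denote the electronic energies by $E(t)$ and $E^{TF}(t)$, and the Thomas–Fermi minimizer under the constraint $\int\rho\le N$ by $\rho_t$. Put
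$$d=\rho_t-\rho_0,\qquad\mathcal Q=\int d^2(\rho_t+\rho_0)^{-1/3}+D(d).$$
Strict convexity of the Thomas–Fermi functional and minimality of $\rho_0$ and $\rho_t$ give $\mathcal Q\le C\,|t\int d/|x||$.

Split $1/|x|$ into $\min\{1/|x|,Z^{1/3}\}$ and a remainder supported in $|x|\le Z^{-1/3}$. Estimate the first part by $D(d)$. For the second use the first term of $\mathcal Q$ and $\rho_t,\rho_0\le C(Z/|x|)^{3/2}$. This gives $|\int d/|x||\le CZ^{1/6}\mathcal Q^{1/2}$, and hence $\mathcal Q\le Ct^2Z^{1/3}$. It follows that
$$E^{TF}(t)\ge E^{TF}(0)-t\int\frac{\rho_0}{|x|}-Ct^2Z^{1/3},$$
$$\Big|\int(\rho_t^{4/3}-\rho_0^{4/3})\Big|\le C(N\mathcal Q)^{1/2}\le C|t|Z^{2/3}.$$

By the variational principle and (A1),
$$t\int\frac{\rho_\psi}{|x|}\le E(0)-E(t)\le t\int\frac{\rho_0}{|x|}-\frac q4Zt+C\big(t^2Z^{1/3}+|t|Z^{2/3}+Z^{5/3-\delta}\big).$$
The choices $t=\pm Z^{2/3-\delta/2}$ give (22). $\square$

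## Appendix: Facts about Ground States

We use the original units, except in the first sentence of (A6). The system is an atom or a molecule as in Section 6, and $\psi$ is a ground state of the neutral system. Statements (A1), (A2) and (A4) hold for some $\delta\in(0,1)$.

**(A1)** For $N$ comparable to $\sum_jZ_j$, and with a constant $c_q$,
$$E=E^{TF}+\frac q8\sum_jZ_j^2-c_q\int(\rho^{TF})^{4/3}+O(Z^{5/3-\delta}).$$
See [5] for neutral atoms and [18, Section 1.4] for the general case. Theorem 1 uses only the first two terms, for neutral atoms [15, 28].

**(A2)** $D(\rho_\psi-\rho^{TF})\le CZ^{5/3-\delta}$; see [18, Section 1.4].

**(A3)** Adding an electron to the neutral system lowers the ground state energy by at most $CZ^{20/21}$; see [26] and [18, Theorem 5.3.1].

**(A4)** For every orthogonal projection $X$ on the one-particle space,
$$\Big\langle\sum_{i\ne j}X_iX_j\Big\rangle_\psi\ge(\operatorname{tr}X\gamma_\psi)^2-\operatorname{tr}(X\gamma_\psi)^2-C\operatorname{tr}(X\gamma_\psi)\min\big\{1,[\operatorname{tr}X(\gamma_\psi-\gamma_\psi^2)]^{1/2}\big\};$$
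see [1, 9, 2]. Moreover, $\operatorname{tr}(\gamma_\psi-\gamma_\psi^2)\le CZ^{1-\delta}$; see [1].

**(A5)** By Lieb's variational principle [21], the ground state energy is at most the Hartree–Fock functional evaluated at $\gamma_\psi$. Equivalently,
$$\Big\langle\sum_{i<j}\frac1{|x_i-x_j|}\Big\rangle_\psi\le\frac12\iint\frac{\rho_\psi(x)\rho_\psi(x')-|\gamma_\psi(x,x')|^2}{|x-x'|}\,dx\,dx'.$$

**(A6)** In rescaled units, the atomic Thomas–Fermi potential $1/r-W_0$ lies between positive multiples of $r^{-1}(1+r/\ell)^{-3}$, and
$$0\le W_0\le\beta/\ell,\qquad|W_0^{(j)}(r)|\le C_j\ell^{-1}r^{-j}.$$
The derivative bounds follow by differentiating the Thomas–Fermi equation. For a neutral molecule, the Thomas–Fermi potential lies between each of the atomic potentials and their sum. Each atomic potential is at most a constant times the inverse fourth power of the distance to its nucleus. See [22, 20].
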